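\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\td}{\operatorname{tr.deg.}}

\title[Solving equations involving $j$ by iteration]{Solving equations involving the modular $j$ function by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eterovi\'c and Herrero proved that a subvariety of $\CC^{2n}$ with dominant projection to the first $n$ coordinates meets the graph of the modular $j$ function over a Zariski dense subset of $\CC^n$. We give a one-page proof in which the solutions are the fixed points of explicit contractions. It uses neither Rouch\'e's theorem nor limit sets, and it needs no reduction to dimension $n$. We then deduce their three other main theorems, on generic solutions and on iterates of $j$, without class number bounds or isogeny estimates.
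\end{abstract}

\maketitle

\section{Introduction}

Zilber's work on pseudo-exponentiation \cite{zilber} raised the problem of deciding which algebraic varieties meet the graph of the exponential map, and which do so at a generic point. Brownawell and Masser \cite[Proposition 2]{BM} showed that a dominant projection to the domain of that map is enough for the first property. Mantova \cite{mantova} treated the second for plane curves, under Schanuel's conjecture. Eterovi\'c and Herrero \cite{EH} carried both problems over to the modular function $j$ on the upper half-plane $\HH$. Their paper addresses two questions.
\begin{enumerate}
\item[1.] When does a subvariety of $\CC^{2n}$ meet the graph
\[
E_j^n:=\{(z_1,\ldots,z_n,j(z_1),\ldots,j(z_n)) : z_i\in\HH\},
\]
and when does the intersection contain a generic point?
\item[2.] What happens for points $(z,j_1(z),\ldots,j_n(z))$, where $j_n$ is the $n$-th iterate of $j$?
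\end{enumerate}
The aim of this note is to reach their answers by a shorter and more elementary route.

\subsection{Main results}
The four theorems below are Theorems 1.1--1.4 of \cite{EH}, and our contribution is in the proofs. The first is the basic existence theorem. We include in it the density of the solutions in $V$ itself, a known strengthening (see \cite[Theorem 3.3]{eterovic} and \cite{EZ}) that costs nothing extra here.

\begin{thm}\label{th:1}
Let $\pi:\CC^{2n}\to\CC^n$ be the projection to the first $n$ coordinates. Suppose that $V\subseteq\CC^{2n}$ is an irreducible variety with $\pi(V)$ Zariski dense in $\CC^n$. Then $E_j^n\cap V$ is Zariski dense in $V$. Consequently $\pi(E_j^n\cap V)$ is Zariski dense in $\CC^n$, and $E_j^n\cap V$ is infinite.
\end{thm}

The earlier proofs known to us all rest on Rouch\'e's theorem in several variables. In \cite[\S\S4--6]{EH} one passes to an $n$-dimensional subvariety ``of triangular form'' and writes it, near a real point, as the graph of a holomorphic map $s$. The limit set of the modular group and an estimate in the hyperbolic metric then provide polydiscs on which Rouch\'e's theorem solves $j(\mathbf z)=s(\mathbf z)$. Eterovi\'c and Zhao \cite[\S4]{EZ} extend this argument to Shimura varieties, and streamline it by using generic smoothness and hyperplane sections in place of triangular forms. Aslanyan's recent proof of Modular Existential Closedness \cite{aslanyan}, for $j$ extended to both half-planes, also yields a generalisation on $\HH$. It combines Rouch\'e's theorem with the Ax--Schanuel theorem and Ratner's theorems.

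We invert $j$ instead. Take the equation $j(z)=z$, and let $h$ be a branch of $j^{-1}$ on a small closed disc centred at $1$. Although $j$ is defined on only half of this disc, $h$ is defined and bounded on all of it. So for each large integer $k$ the map
\[
z\longmapsto 1-\frac{1}{h(z)+k}
\]
is a contraction of the disc. Its fixed point $z$ lies in the $\mathrm{SL}_2(\ZZ)$-orbit of $h(z)$, whence $z\in\HH$ and $j(z)=z$. The general case is the same computation in each coordinate.

Several ingredients are borrowed. Looking for solutions near a real point is the idea of \cite{EH}, and we obtain $s$ from generic smoothness as in \cite{EZ}. Our matrices are those of \cite[Lemma 3.2(ii)]{AEM}, where they feed into Rouch\'e's theorem. The closest argument in spirit is that of Aslanyan, Kirby and Mantova \cite{AKM} for tori and abelian varieties. They replace the Newton iteration of \cite{BM} by taking logarithms and inverting $\mathbf z\mapsto\mathbf z-\log s(\mathbf z)$ near infinity. That requires a study of $s$ at infinity, which has no counterpart here.

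The second theorem depends on the modular Schanuel conjecture (MSC), stated in \S\ref{subsec:msc}.

\begin{thm}\label{th:2}
Assume MSC. Let $K\subset\CC$ be a finitely generated field and $V\subset\CC^2$ an irreducible curve defined over $K$, other than a horizontal or vertical line. Then infinitely many $z\in\HH$ satisfy $(z,j(z))\in V$ and $\td_K K(z,j(z))=1$.
\end{thm}

As in \cite[\S7.4]{EH}, which follows \cite{mantova}, MSC confines the non-generic solutions to the special points and finitely many $\mathrm{GL}_2^+(\QQ)$-orbits. To escape these sets, \cite{EH} uses the growth of class numbers, a degree bound of Pila, and Pellarin's isogeny estimate. Isogeny estimates also enter the higher-dimensional results of \cite{eterovic}. We need none of these, because it is enough to know where such solutions can accumulate.

The last two theorems concern iterates. Write $\HH_n$ for the domain of $j_n$.

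\begin{thm}\label{th:3}
If $p\in\CC[X,Y_1,\ldots,Y_n]$ is irreducible and $\partial p/\partial Y_n\neq0$, then the equation $p(z,j_1(z),\ldots,j_n(z))=0$ has infinitely many solutions in $\HH_n$.
\end{thm}

\begin{thm}\label{th:4}
Assume MSC. If $p\in\Qbar[X,Y_1,Y_2]$ is irreducible and both $\partial p/\partial X$ and $\partial p/\partial Y_2$ are non-zero, then $p(z,j(z),j_2(z))=0$ has infinitely many solutions $z\in\HH_2$ with $\td_\QQ\QQ(z,j(z),j_2(z))=2$.
\end{thm}

\subsection{Structure of the paper}
The classical facts that we quote are listed in \S\ref{sec:background}. The contraction is constructed in \S\ref{sec:fixed}, and \S\ref{sec:1} completes the proof of Theorem \ref{th:1}. Theorems \ref{th:2}, \ref{th:3} and \ref{th:4} follow in \S\S\ref{sec:2}--\ref{sec:4}, and \S\ref{sec:further} records a non-holomorphic variant. No result of \cite{EH} is used.

\section{Background material and notation}\label{sec:background}

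The groups $\Gamma:=\mathrm{SL}_2(\ZZ)$ and $G:=\mathrm{GL}_2^+(\QQ)$ act on $\HH$ by M\"obius transformations. We apply $j$ to tuples coordinatewise. Limits and neighbourhoods refer to the Euclidean topology. Besides the inverse function theorem and the contraction principle, Theorem \ref{th:1} needs only two facts.
\begin{itemize}
\item[(F1)] The map $j:\HH\to\CC$ is holomorphic, $\Gamma$-invariant and surjective. Its critical values are $0$ and $1728$ \cite[Chapter 3]{lang}.
\item[(F2)] If $W$ is an irreducible complex variety and $f:W\to\CC^n$ is a dominant morphism, then $f$ is a submersion on some smooth non-empty Zariski open subset of $W$ \cite[III, Lemma 10.5]{hartshorne}. Also, $f(W)$ contains a non-empty Zariski open subset of $\CC^n$ \cite[Theorem 1.14]{shafarevich}.
\end{itemize}
The rest of this section is needed only for Theorems \ref{th:2} and \ref{th:4}.

\subsection{Modular polynomials}
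The $N$-th modular polynomial $\Phi_N\in\ZZ[X,Y]$ is monic in $Y$, has degree at least $N$ in $Y$, and is irreducible in $\CC(X)[Y]$. If $z,w\in\HH$ share a $G$-orbit, then $\Phi_N(j(z),j(w))=0$ for some $N\geq1$ \cite[Chapter 5, \S2]{lang}. By irreducibility, if $t$ is transcendental over a field $F\subset\CC$, then
\begin{equation}\label{eq:degree}
\Phi_N(t,y)=0\quad\Longrightarrow\quad [F(t,y):F(t)]\geq N.
\end{equation}

\subsection{Special points}
Let $\Sigma$ be the set of \emph{special} points, that is, of $z\in\HH$ quadratic over $\QQ$. For $z\in\Sigma$, the value $j(z)$ is an algebraic integer \cite[Chapter 5, \S2]{lang}. Schneider's theorem \cite{schneider} states that if $z$ and $j(z)$ are both algebraic, then $z\in\Sigma$.

\subsection{The modular Schanuel conjecture}\label{subsec:msc}
We use the same form of the conjecture as \cite{EH}. Its case $m=1$ is Schneider's theorem.

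\begin{conj}[MSC]
For $z_1,\ldots,z_m\in\HH\setminus\Sigma$ with pairwise distinct $G$-orbits, the field $\QQ(z_1,\ldots,z_m,j(z_1),\ldots,j(z_m))$ has transcendence degree at least $m$.
\end{conj}

\section{Solutions as fixed points}\label{sec:fixed}

\begin{prop}\label{prop:fixed}
Let $\mathbf r\in\QQ^n$, and let $s=(s_1,\ldots,s_n)$ be a holomorphic map from a neighbourhood of $\mathbf r$ in $\CC^n$ to $\CC^n$. Suppose that each $s_i$ is constant or satisfies $s_i(\mathbf r)\notin\{0,1728\}$. Then $j(\mathbf z)=s(\mathbf z)$ has a sequence of solutions $\mathbf z_k\in\HH^n$ tending to $\mathbf r$.
\end{prop}

\begin{proof}
By (F1), near $\mathbf r$ we can write $s_i=j\circ h_i$ with $h_i$ holomorphic and $\HH$-valued. Indeed, take $h_i$ constant if $s_i$ is constant, and otherwise compose $s_i$ with a local inverse of $j$. Fix a closed ball $D$ centred at $\mathbf r$ such that all the $h_i$ are defined on a neighbourhood of $D$.

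Write $r_i=a_i/c_i$ in lowest terms, and choose $\gamma_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)\in\Gamma$. For an integer $k\geq 1$, let $T_k:D\to\HH^n$ be the map with $i$-th coordinate
\[
\gamma_i\bigl(h_i(\mathbf z)+k\bigr)=r_i-\frac{1}{c_i^2\,(h_i(\mathbf z)+k)+c_id_i}.
\]
The $h_i$ and their first derivatives are bounded on $D$. Hence, uniformly on $D$ as $k\to\infty$, we have $T_k-\mathbf r=O(1/k)$, and the first derivatives of $T_k$ are $O(1/k^2)$. Since $D$ is convex, $T_k$ is a contraction of $D$ into itself for all large $k$. Its fixed point $\mathbf z_k=T_k(\mathbf z_k)$ lies in $\HH^n$ and tends to $\mathbf r$. Finally, $\Gamma$-invariance gives $j\circ T_k=s$, so $j(\mathbf z_k)=s(\mathbf z_k)$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:1}

We prove a slightly more precise statement, which will serve for all four theorems.

\begin{prop}\label{prop:open}
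Let $V$ be as in Theorem \ref{th:1}, and let $W\subseteq V$ be non-empty and Zariski open. Then some sequence in $E_j^n\cap W$ converges to a point $(\mathbf r,\mathbf y)\in W$ with $\mathbf r\in\QQ^n$.
\end{prop}

\begin{proof}
As $V$ is irreducible, $\pi$ is dominant on every non-empty Zariski open subset of $V$. Shrink $W$ so that each of the last $n$ coordinates is either constant on $W$ or omits $0$ and $1728$. By (F2) we may shrink it further so that $W$ is smooth and $\pi|_W$ is a submersion. By (F2) again, $\pi(W)$ contains a non-empty Zariski open set, and hence a point $\mathbf r\in\QQ^n$.

A submersion has local sections, so there is a holomorphic map $s$ near $\mathbf r$ with $(\mathbf z,s(\mathbf z))\in W$ for all $\mathbf z$. Proposition \ref{prop:fixed} applies to $s$. It gives points $(\mathbf z_k,s(\mathbf z_k))\in E_j^n\cap W$ tending to $(\mathbf r,s(\mathbf r))\in W$.
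\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By Proposition \ref{prop:open}, $E_j^n$ meets every non-empty Zariski open subset of $V$. In particular it meets $V\cap\pi^{-1}(U)$ for every non-empty Zariski open $U\subseteq\CC^n$. So $\pi(E_j^n\cap V)$ is Zariski dense in $\CC^n$, and therefore infinite.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

In this section $V\subset\CC^2$ is the zero set of an irreducible polynomial $p(X,Y)$, and is not a horizontal or vertical line. Thus $V$ meets every such line in a finite set. A sequence $z_k\in\HH$ with a real limit takes infinitely many values. So if the points $(z_k,j(z_k))$ lie on $V$, then
\begin{equation}\label{eq:infinite}
z_k\to r\in\QQ\quad\Longrightarrow\quad j(z_k)\text{ takes infinitely many values.}
\end{equation}
For $A\subseteq\HH$, let $\Lambda(A)$ be the set of points $(r,y)\in V$ with $r\in\QQ$ that are limits of points $(z_k,j(z_k))\in V$ with $z_k\in A$. Note that $\Lambda(A\cup B)=\Lambda(A)\cup\Lambda(B)$. The next two lemmas are unconditional.

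\subsection{Limits of special points}

\begin{lem}\label{lem:special}
The set $\Lambda(\Sigma)$ is finite.
\end{lem}

\begin{proof}
Write $p=\sum_l\lambda_lp_l$, where the $p_l\in\Qbar[X,Y]$ are non-zero and the $\lambda_l\in\CC$ are linearly independent over $\Qbar$. Every algebraic point of $V$ is a zero of $p_1$, and hence of the product $P\in\QQ[X,Y]$ of the conjugates of $p_1$. Let $e$ be the degree and $a(X)\neq0$ the leading coefficient of $P$ as a polynomial in $Y$. It suffices to show that $a(r)=0$ for all $(r,y)\in\Lambda(\Sigma)$.

Suppose that $a(r)\neq0$, and take special points $z_k\to r$ with $(z_k,j(z_k))\in V$. The conjugates of $z_k$ over $\QQ$ are $z_k$ and $\bar z_k$. So each conjugate of $j(z_k)$ is a root of $P(z_k,Y)$ or of $P(\bar z_k,Y)$. Both polynomials tend to $P(r,Y)$, which has degree $e$, so their roots are uniformly bounded for large $k$. The minimal polynomials of the algebraic integers $j(z_k)$ therefore have bounded degrees and bounded integer coefficients. This leaves finitely many values for $j(z_k)$, contradicting \eqref{eq:infinite}.
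\end{proof}

\subsection{Limits of points in a fixed \texorpdfstring{$G$}{G}-orbit}

\begin{lem}\label{lem:orbit}
For $w\in\HH\setminus\Sigma$, the set $\Lambda(Gw)$ is finite.
\end{lem}

\begin{proof}
Suppose first that $t:=j(w)$ is transcendental. Let $L$ be the field generated by $t$, $w$ and the coefficients of $p$. Extending $t$ to a transcendence basis of $L$, we find a subfield $F$ such that $t$ is transcendental over $F$ and $[L:F(t)]$ is finite. Let $z\in Gw$ satisfy $(z,j(z))\in V$, and choose $N$ with $\Phi_N(t,j(z))=0$. Since $j(z)$ is a root of the non-zero polynomial $p(z,Y)\in L[Y]$, \eqref{eq:degree} gives
\[
N\leq[L(j(z)):F(t)]\leq[L:F(t)]\deg_Yp.
\]
So there are finitely many possibilities for $j(z)$, and $\Lambda(Gw)$ is empty by \eqref{eq:infinite}.

Suppose now that $j(w)$ is algebraic. Then so is $j(gw)$ for all $g\in G$, while $w$ is transcendental by Schneider's theorem. Choose an automorphism $\sigma$ of $\CC$ over $\Qbar$ with $\sigma(w)=w+1$. The set $\sigma(V)$ is an irreducible curve, and for $g\in G$ and $u\in\Qbar$ we have
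\begin{equation}\label{eq:sigma}
(gw,u)\in V\quad\Longrightarrow\quad(g(w+1),u)\in\sigma(V).
\end{equation}
We may assume that $V$ contains some such point $(gw,u)$, since otherwise $\Lambda(Gw)$ is empty. If $\sigma(V)=V$, then repeated application of $\sigma$ puts all the points $(g(w+m),u)$, $m\geq0$, on $V$. This is impossible, as they are distinct and lie on a horizontal line. Hence $V\cap\sigma(V)$ is finite, and it remains to see that $\Lambda(Gw)\subseteq\sigma(V)$.

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ we have $|cw+c+d|\geq|c|\im w$, so
\[
|g(w+1)-gw|=\frac{\im(gw)}{\im w}\left|1-\frac{c}{cw+c+d}\right|\leq\frac{\im(gw)}{\im w}\left(1+\frac1{\im w}\right).
\]
If the points $(g_kw,j(g_kw))\in V$ tend to $(r,y)$ with $r\in\QQ$, then $\im(g_kw)\to0$, and so $g_k(w+1)\to r$ as well. By \eqref{eq:sigma}, $(r,y)$ is a limit of points of the curve $\sigma(V)$, and hence lies on it.
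\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\overline K$ be the algebraic closure of $K$ in $\CC$, and let $S$ be the set of $z\in\HH\cap\overline K$ with $(z,j(z))\in V$. For $z\in S$ we also have $j(z)\in\overline K$. By MSC, $S\setminus\Sigma$ meets at most $\td_\QQ K$ orbits of $G$. So $\Lambda(S)$ is finite by Lemmas \ref{lem:special} and \ref{lem:orbit}.

Apply Proposition \ref{prop:open} to $W=V\setminus\Lambda(S)$. We obtain points $(z_k,j(z_k))\in V$ tending to some $(r,y)\notin\Lambda(S)$ with $r\in\QQ$. Hence $z_k\notin S$ for all large $k$. These $z_k$ take infinitely many values, and each is transcendental over $K$, so that $\td_KK(z_k,j(z_k))=1$.
\end{proof}

\begin{remark}
If $K$ is a number field, then $S\subseteq\Sigma$ by Schneider's theorem and MSC is not needed. This recovers the unconditional result of \cite[\S7.2]{EH}.
\end{remark}

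\section{Proof of Theorem \ref{th:3}}\label{sec:3}

As in \cite[\S8]{EH}, we treat the intermediate iterates as new unknowns.

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $V\subset\CC^{n+1}$ be the zero set of $p$, and consider the linear embedding
\[
\iota:\CC^{n+1}\to\CC^{2n},\qquad(x,y_1,\ldots,y_n)\mapsto(x,y_1,\ldots,y_{n-1},\ y_1,\ldots,y_n).
\]
The variety $\iota(V)$ is irreducible. Since $p$ involves $Y_n$, the set $\pi(\iota(V))$ contains every point at which the leading coefficient of $p$ in $Y_n$ is non-zero, so it is Zariski dense. By Theorem \ref{th:1}, $E_j^n\cap\iota(V)$ is infinite. This proves the theorem, because $\iota^{-1}(E_j^n)$ consists exactly of the points $(z,j_1(z),\ldots,j_n(z))$ with $z\in\HH_n$.
\end{proof}

\section{Proof of Theorem \ref{th:4}}\label{sec:4}

We exclude modular relations of small level, as is done in \cite[\S9]{EH}. Special points are ruled out simply by staying close to the real axis.

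\begin{proof}[Proof of Theorem \ref{th:4}]
The polynomial $p$ remains irreducible over $\CC$. Let $V$ be its zero set, put $d=\deg_{Y_2}p$, and let $W\subseteq V$ be the set where
\[
\frac{\partial p}{\partial X}\cdot\frac{\partial p}{\partial Y_2}\cdot\prod_{N=1}^d\Phi_N(Y_1,Y_2)\neq0.
\]
The first two factors are non-zero and of smaller degree than $p$, and the others do not involve $X$. So $p$ divides none of them, and $W$ is non-empty. Proposition \ref{prop:open}, applied to $\iota(W)\subseteq\iota(V)$, gives points $(z_k,j(z_k),j_2(z_k))\in W$ for which $z_k$ and $j(z_k)$ tend to rational numbers. Thus infinitely many $z\in\HH_2$ satisfy
\[
(z,w,j(w))\in W\quad\text{and}\quad\im w<\tfrac12,\qquad\text{where }w:=j(z).
\]
Fix such a $z$. By the definition of $W$, the polynomials $p(X,w,j(w))$ and $p(z,w,Y)$ are non-zero. They vanish at $z$ and at $j(w)$, respectively.

If $w$ is special, the first polynomial shows that $z$ is algebraic. As $j(z)=w$ is algebraic too, $z$ is special by Schneider's theorem. If $z$ is special, then $w$ is an algebraic integer and the second polynomial shows that $j(w)$ is algebraic, so $w$ is special. In either case $w$ is an imaginary quadratic integer. Its discriminant $-4(\im w)^2$ is then a non-zero integer, contradicting $\im w<\frac12$. Hence neither $z$ nor $w$ is special.

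Suppose that $z\in Gw$. Then $z\in\QQ(w)$, and $\Phi_N(w,j(w))=0$ for some $N$. The number $w$ is transcendental, since otherwise $z$ and $j(z)$ would both be algebraic. Since $p(z,w,Y)\in\Qbar(w)[Y]$, \eqref{eq:degree} gives $N\leq d$. This contradicts the definition of $W$.

So MSC applies to the pair $z,w$ and gives $\td_\QQ\QQ(z,j(z),j_2(z))\geq2$. The equation $p=0$ gives the opposite inequality.
\end{proof}

\section{Further directions}\label{sec:further}

The maps $T_k$ also solve equations that are not holomorphic, if one is willing to use Brouwer's fixed point theorem.

\begin{prop}
Proposition \ref{prop:fixed} remains true when $s$ is only assumed continuous.
\end{prop}

\begin{proof}
The $h_i$ are now continuous, and hence still bounded on $D$. So $T_k-\mathbf r=O(1/k)$, and for large $k$ the map $T_k$ sends the closed ball $D$ continuously into itself. It therefore has a fixed point, and we conclude as before.
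\end{proof}

For example, $j(z)=\bar z$ has a sequence of solutions tending to $1$.

\end{document}
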